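\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Rmk}{\bf Remark}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\Ec}{\mathbb{E}^c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Vert}

\title[Partial Differentiability of Invariant Splittings]{A Linear Proof of Partial Differentiability of Invariant Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pugh, Shub and Wilkinson showed that, under a pointwise bunching condition, the unstable bundle of a partially hyperbolic diffeomorphism is continuously differentiable along the center bundle. We deduce their theorem from the product rule and a geometric series, with no invariant section theorem and no nonlinear graph transform.
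\end{abstract}

\maketitle

\section{Introduction}

The unstable bundle of a partially hyperbolic diffeomorphism is usually not $C^1$, and the center bundle need not be integrable. Pugh, Shub and Wilkinson \cite{PSW} proved that a bunching condition nevertheless makes the first bundle differentiable along the second. Derivatives of this kind are used in the study of stable ergodicity \cite{GPS} and of pathological foliations \cite{SW}.

The proof in \cite{PSW} passes to the nonlinear action on a Grassmann bundle and applies the Invariant Section Theorem of \cite{HPS} twice. The first application produces a candidate derivative. The second, made over the disjoint union of all iterates of a center arc, gives differentiability along the arc. A uniqueness argument then matches the two.

Here we iterate a smooth plane field and measure the derivative of each iterate \emph{in the invariant splitting itself}. That splitting is only continuous, but we never differentiate it. Measured in this way, the derivatives satisfy an exact recursion
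\[
h_{n+1}=Lh_n+b_n ,
\]
in which $b_n$ converges and $L$ is one fixed linear operator, with norm at most the bunching constant. So the derivatives converge, and the theorem follows. We need no trapping neighborhood, no perturbation of the rates, and no iteration of arcs.

Several ingredients are old. Following the derivatives of the iterates of a smooth initial guess is the idea behind the fiber contraction theorem of Hirsch and Pugh \cite{HP}. Iterated smooth approximations are used for Lie brackets in \cite{LTW} and for holonomies in \cite{Sa}. Recursions for derivatives of unstable directions along unstable manifolds appear in \cite{CW,Ni}. Projecting onto an invariant complement is standard in the perturbation theory of eigenvectors, and is used for parameter derivatives of invariant bundles in \cite{SVV}. The series we obtain is, in invariant form, that of \cite[\S6]{PSW}. What this note adds is the exact recursion with constant linear part, and the resulting proof.

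\section{Statements of Results}\label{s.results}

Let $f$ be a diffeomorphism of a compact manifold $M$, and give $TM$ a continuous norm (a Finsler). Write $T^Xf$ for the restriction of $Tf$ to an invariant subbundle $X$, and $\m(T)=\norm{T^{-1}}^{-1}$ for the conorm of an isomorphism $T$. Invariant subbundles are understood to be continuous.

An invariant splitting $TM=R\oplus S$ is \emph{dominated} if $\norm{T^S_pf}<\m(T^R_pf)$ for all $p$. The map $f$ is \emph{partially hyperbolic} if there is an invariant splitting $TM=E^u\oplus E^c\oplus E^s$ such that, for all $p$,
\[
\norm{T^s_pf}<\m(T^c_pf),\qquad \norm{T^c_pf}<\m(T^u_pf),\qquad \norm{T^s_pf}<1<\m(T^u_pf).
\]

Let $E\subset TM$ be a continuous subbundle. As in \cite{PSW}, a section $\sigma$ of a smooth fiber bundle $\pi:W\to M$ is \emph{continuously differentiable along $E$} if there is a continuous map $H:E\to TW$, sending $E_p$ linearly into $T_{\sigma p}W$, such that $T\pi\circ H=\operatorname{Id}$ and
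\[
(\sigma\circ\gamma)'(t)=H(\gamma'(t))
\]
for every $C^1$ arc $\gamma$ everywhere tangent to $E$. A subbundle is regarded as a section of a Grassmann bundle. The main theorem of \cite{PSW} is the following.

\begin{ThmA}
If a $C^2$ partially hyperbolic diffeomorphism $f$ satisfies
\begin{equation}\label{e.bunch}
\sup_p\frac{\norm{T^c_pf}}{\m(T^u_pf)\,\m(T^c_pf)}<1,
\end{equation}
then $E^u$ is continuously differentiable along $E^c$.
\end{ThmA}

Theorem A is a special case of Theorem~\ref{t.cocycle}, on linear cocycles, whose proof is the substance of this note. So is the version for general dominated splittings, Theorem~\ref{t.bundles}.

The cocycle theorem also covers families $f_t$. A $C^1$ path $t\mapsto\varphi(t)$ in $M$ is called \emph{dynamically defined} if its graph is tangent to the center bundle of the map $(t,p)\mapsto(t,f_tp)$. This bundle is constructed in Section~\ref{s.families}.

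\begin{ThmB}
Let $f_t$ be a $C^2$ family of diffeomorphisms, with $f_0$ as in Theorem A. There is an $\epsilon_0>0$ such that every $p\in M$ is the point $\varphi(0)$ of a dynamically defined path $\varphi:[-\epsilon_0,\epsilon_0]\to M$, and $t\mapsto E^u_{\varphi(t)}(f_t)$ is $C^1$ for every such path.
\end{ThmB}

Neither theorem depends on the nonlinear section theorem of \cite{PSW}. For completeness we give a short proof of that result in Section~\ref{s.sections}. Theorems C and D of \cite{PSW}, which concern a different question and rest there on Dolgopyat's argument, are not treated.

\section{Partial Derivatives of an Invariant Subbundle}\label{s.cocycle}

We use one fact from calculus.

\begin{itemize}
\item[$(*)$] If $C^1$ sections $\sigma_n$ converge uniformly to $\sigma$, and $T\sigma_n$ converges uniformly on the unit vectors of $E$, then $\sigma$ is continuously differentiable along $E$.
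\end{itemize}
Indeed, $H=\lim T\sigma_n|_E$ is continuous and linear on fibers, and $T\pi\circ H=\operatorname{Id}$. For an arc $\gamma$ tangent to $E$, pass to the limit, in a chart, in the identity $\sigma_n\gamma(t)-\sigma_n\gamma(s)=\int_s^tT\sigma_n(\gamma')$.

Now let $f$ be a $C^1$ diffeomorphism of a compact manifold $M$, possibly with boundary. Let $V$ be a smooth finite dimensional vector bundle over $M$, and let $A:V\to V$ be a $C^1$ vector bundle automorphism covering $f$.

\begin{Thm}\label{t.cocycle}
Let $V=R\oplus S$ be an $A$-invariant splitting and let $E\subset TM$ be a $Tf$-invariant subbundle. Suppose that, for some continuous norms on $R$, $S$ and $E$,
\[
\kappa=\sup_p\frac{\norm{A^S_p}}{\m(A^R_p)}<1,
\qquad
\lambda=\sup_p\frac{\norm{A^S_p}}{\m(A^R_p)\,\m(T^E_pf)}<1 .
\]
Then $R$ is continuously differentiable along $E$.
\end{Thm}

\begin{proof}
\emph{The approximations.}
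Choose a smooth subbundle $R_0$ complementary to $S$; any smooth $C^0$ approximation of $R$ will do. Then $R_n=A^nR_0$ is a $C^1$ subbundle complementary to $S$, so it is the graph of a continuous bundle map $u_n:R\to S$. Since $u_{n+1}=Au_nA^{-1}$, we have $\norm{u_n}\le\kappa^n\norm{u_0}$. Thus $R_n\to R$ uniformly.

Let $P,Q$ be the projections of $V=R\oplus S$ onto $R,S$. The map $J_n=I+u_n$ carries $R$ onto $R_n$, and $Q_n=Q-u_nP$ is the projection onto $S$ along $R_n$. They converge uniformly to $I$ and $Q$, and
\begin{equation}\label{e.equiv}
AJ_n=J_{n+1}A,\qquad AQ_n=Q_{n+1}A .
\end{equation}

\smallskip
\emph{The recursion.}
Fix a smooth inner product on $V$, unrelated to the given norms, and a smooth metric connection $\nabla$. Let $\Pi_n$ be the orthogonal projection onto $R_n$. For $v\in E_p$ and $y\in R_p$ put
\[
h_n(v,y)=Q_n(\nabla_v\Pi_n)J_ny\in S_p .
\]
Every $h_n$ lies in the same Banach space $\mathcal B$ of continuous bilinear bundle maps $E\times R\to S$, with the sup norm. Define an operator $L$ on $\mathcal B$ by
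\[
(Lh)(Tf\,v,Ay)=A\,h(v,y).
\]
The definition of $\lambda$ gives $\norm L\le\lambda$.

Let $Y$ be a local $C^1$ section of $R_n$ with $Y(p)=J_ny$. Differentiating $Y=\Pi_nY$ and using $Q_n\Pi_n=0$ shows that
\begin{equation}\label{e.sff}
h_n(v,y)=Q_n\nabla_vY .
\end{equation}
By \eqref{e.equiv}, $\widetilde Y=A\circ Y\circ f^{-1}$ is a local $C^1$ section of $R_{n+1}$ with $\widetilde Y(fp)=J_{n+1}Ay$. The product rule reads
\[
\nabla_{Tf\,v}\widetilde Y=A\nabla_vY+(\nabla_vA)J_ny ,
\]
where the tensor $\nabla A$ is continuous because $A$ is $C^1$. Apply $Q_{n+1}$, and use \eqref{e.equiv} and \eqref{e.sff}. The result is
\begin{equation}\label{e.rec}
h_{n+1}=Lh_n+b_n,\qquad\text{where}\quad b_n(Tf\,v,Ay)=Q_{n+1}(\nabla_vA)J_ny .
\end{equation}
Since $Q_n$ and $J_n$ converge uniformly, $b_n$ converges in $\mathcal B$ to some $b$. Therefore
\begin{equation}\label{e.limit}
h_n=L^nh_0+\sum_{j=0}^{n-1}L^jb_{n-1-j}\ \longrightarrow\ h=\sum_{j=0}^\infty L^jb
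\qquad\text{in }\mathcal B,
\end{equation}
because the $j$th term tends to $L^jb$ and has norm at most $\lambda^j\sup_n\norm{b_n}$.

\smallskip
\emph{The derivative.}
It remains to read off $\nabla_v\Pi_n$ from $h_n$. Differentiating $\Pi_n=\Pi_n^2=\Pi_n^*$ gives
\[
\nabla_v\Pi_n=X_n(v)+X_n(v)^*,\qquad X_n(v)=(I-\Pi_n)(\nabla_v\Pi_n)\Pi_n .
\]
Since $(I-\Pi_n)Q_n=I-\Pi_n$ and $J_nP\Pi_n=\Pi_n$,
\[
X_n(v)z=(I-\Pi_n)\,h_n(v,P\Pi_nz)\qquad(z\in V_p).
\]
So $\Pi_n$ converges uniformly, and $\nabla_v\Pi_n$ converges uniformly for unit vectors $v\in E$. The same then holds for the ordinary derivative $\partial_v\Pi_n=\nabla_v\Pi_n-[\Gamma(v),\Pi_n]$ in a local frame with connection matrix $\Gamma$. Orthogonal projections embed the Grassmann bundle smoothly in $\Hom(V,V)$, so $(*)$ applies.
\end{proof}

\begin{Rmk}
The proof also computes the derivative. The covariant derivative of $R$ in the direction $v\in E_p$ is a linear map $R_p\to V_p/R_p\cong S_p$. By \eqref{e.limit} it is
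\[
y\longmapsto h(v,y)=\sum_{j=0}^\infty A^jQ\,\bigl(\nabla_{Tf^{-j-1}v}A\bigr)A^{-j-1}y .
\]
\end{Rmk}

\section{Splittings of the Tangent Bundle: Proof of Theorem A}\label{s.bundles}

If $f$ is $C^2$, then $A=Tf$ is a $C^1$ automorphism of $V=TM$. Theorem~\ref{t.cocycle} becomes the following statement, which is \cite[Theorem 5.1]{PSW}.

\begin{Thm}\label{t.bundles}
Let $TM=R\oplus S$ be a dominated splitting for a $C^2$ diffeomorphism $f$. Then $R$ is continuously differentiable along every invariant subbundle $E$ for which
\begin{equation}\label{e.bunch2}
\sup_p\frac{\norm{T^S_pf}}{\m(T^R_pf)\,\m(T^E_pf)}<1 .
\end{equation}
\end{Thm}

\begin{proof}[Proof of Theorem A]
Take $R=E^u$, $S=E^c\oplus E^s$ and $E=E^c$. Replace the norm on $TM$ by $\max\{\abs{y^u},\abs{y^c},\abs{y^s}\}$. This changes nothing on the three summands, and it makes $\norm{T^S_pf}=\norm{T^c_pf}$. Hence $R\oplus S$ is dominated, and \eqref{e.bunch2} is \eqref{e.bunch}.
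\end{proof}

\section{Varying the Diffeomorphism: Proof of Theorem B}\label{s.families}

Let $f_t$ be a family of diffeomorphisms such that $f_t(p)$ and $T_pf_t$ are $C^1$ in $(t,p)$, as is the case for a $C^2$ family. Let $f_0$ be partially hyperbolic. We use the standard persistence of dominated splittings \cite[Appendix B.1]{BDV}: such a splitting is determined by the dimensions of its summands, and it continues to all $C^1$-nearby diffeomorphisms, continuously in the point and the map.

For small $\epsilon_0$ put $N=[-\epsilon_0,\epsilon_0]\times M$ and $F(t,p)=(t,f_tp)$. Let $V\subset TN$ be the bundle tangent to the slices $\{t\}\times M$, and let $A=TF|_V$. Both $F$ and $A$ are $C^1$. The splittings of the maps $f_t$ form a continuous $A$-invariant splitting $V=E^u\oplus E^c\oplus E^s$.

We construct the center bundle of $F$ by a series, as in \cite[\S7]{PSW}. Write $F_*$ for the push-forward of vector fields. Then $F_*\partial_t=\partial_t+\xi$, where $\xi=\xi^u+\xi^c+\xi^s$ is a continuous section of $V$. Set
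\[
Z=\partial_t+\sum_{j\ge0}F_*^j\xi^s-\sum_{j\ge1}F_*^{-j}\xi^u .
\]
Both series converge uniformly, and $F_*Z=Z+\xi^c$. So $\Ec=\mathbb RZ\oplus E^c$ is a continuous $TF$-invariant complement of $E^u\oplus E^s$ in $TN$. This is the center bundle of $F$.

The next result gives \cite[Theorem 7.4]{PSW}. Theorem B is the case $R=E^u$, with the norm used in the proof of Theorem A.

\begin{Thm}\label{t.families}
If $\epsilon_0$ is small enough, the following hold.
\begin{itemize}
\item[(a)] For each $p\in M$ and $v\in E^c_p(f_0)$ there is a dynamically defined path $\varphi:[-\epsilon_0,\epsilon_0]\to M$ with $\varphi(0)=p$ and $\varphi'(0)\in v+E^u\oplus E^s$.
\item[(b)] If $R\oplus S$ is a dominated splitting for $f_0$ that satisfies \eqref{e.bunch2} with $E=E^c$, then $t\mapsto R_{\varphi(t)}(f_t)$ is $C^1$ for every dynamically defined path $\varphi$.
\end{itemize}
\end{Thm}

\begin{proof}
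(a) Extend $v$ to a continuous section $X$ of $E^c$ over $N$. The vector field $Z+X$ has $t$-component $1$, and $M$ is compact. By Peano's theorem it has an integral curve $(t,\varphi(t))$ through $(0,p)$, defined for $\abs t\le\epsilon_0$.

(b) There are only finitely many such splittings, so it suffices to find $\epsilon_0$ for one of them. For small $\epsilon_0$ the splitting continues to $V=R\oplus S$, and the constants $\kappa$ and $\lambda$, formed with $E^c$ over all of $N$, are still less than $1$. Give $\Ec$ the norm $\abs{aZ+v}=K\abs a+\abs v$, where $v\in E^c$, and let $C=\sup\abs{A^{-1}\xi^c}$. From
\[
TF^{-1}(aZ+v)=aZ+A^{-1}v-aA^{-1}\xi^c
\]
we get, at each $x\in N$,
\[
\m(T^{\Ec}_xF)^{-1}\le\max\{1+C/K,\ \m(A^c_x)^{-1}\}.
\]
The bunching constant for $\Ec$ is therefore at most $\max\{\kappa(1+C/K),\lambda\}$, which is less than $1$ for large $K$. By Theorem~\ref{t.cocycle}, $R$ is continuously differentiable along $\Ec$. (If $E^c=0$, omit the terms involving it.)
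\end{proof}

\section{When the Fiber Map is Nonlinear}\label{s.sections}

We end with \cite[Theorem 3.1]{PSW}. The argument here is the classical one of \cite{HP}, restricted to $E$. It needs a trapping neighborhood and a varying sequence of operators, both of which were avoided in Section~\ref{s.cocycle}.

Let $\pi:W\to M$ be a smooth finite dimensional fiber bundle over the compact manifold $M$, with a Finsler on $TW$, and let $\Ver=\ker T\pi$. Let $F:W\to W$ be a $C^1$ map covering a diffeomorphism $f$. Let $\sigma$ be a continuous section with $F\circ\sigma=\sigma\circ f$. (Continuity of $\sigma$ is implicit in \cite{PSW}, and the conclusion entails it.) Put $K_z=T_zF|_{\Ver_z}$.

\begin{Thm}\label{t.sections}
If $E\subset TM$ is a $Tf$-invariant subbundle and
\[
\sup_p\norm{K_{\sigma p}}<1,\qquad \sup_p\frac{\norm{K_{\sigma p}}}{\m(T^E_pf)}<1,
\]
then $\sigma$ is continuously differentiable along $E$.
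\end{Thm}

\begin{proof}
Measure distance in each fiber by the length of vertical paths. By compactness there are $r>0$ and $k<1$ such that $\norm{K_z}\le k$ whenever $z$ is within $r$ of $\sigma(\pi z)$. On this tube $F$ multiplies the distance to $\sigma$ by at most $k$. Continuous sections can be uniformly approximated by smooth ones \cite[\S6.7]{St}, so the tube contains a smooth section $\sigma_0$. The $C^1$ sections $\sigma_n=F^n\circ\sigma_0\circ f^{-n}$ converge uniformly to $\sigma$.

Choose a continuous horizontal complement to $\Ver$. For $v\in T_{\pi z}M$, let $C_zv$ be the vertical part of the $T_zF$-image of the horizontal lift of $v$. By the chain rule, the vertical part $h_n$ of $T\sigma_n|_E$ satisfies
\[
h_{n+1}(Tf\,v)=K_{\sigma_np}\,h_n(v)+C_{\sigma_np}\,v\qquad(v\in E_p).
\]
For $z$ near $\sigma(M)$, identify $\Ver_z$ with $\Ver_{\sigma(\pi z)}$, continuously in $z$ and by the identity on $\sigma(M)$. Orthogonal projection in a Euclidean embedding of $W$ does this. For large $n$ the recursion then reads $h_{n+1}=L_nh_n+b_n$ in the Banach space of continuous sections of $\Hom(E,\sigma^*\Ver)$. Here $b_n$ converges, and $L_n$ converges in norm to the operator $(Lh)(Tf\,v)=K_{\sigma p}h(v)$, which has $\norm L<1$. It follows that $h_n$ is bounded. Hence
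\[
h_{n+1}=Lh_n+\bigl(b_n+(L_n-L)h_n\bigr)
\]
has a convergent last term, and $h_n$ converges as in \eqref{e.limit}. The horizontal part of $T\sigma_n(v)$ is the lift of $v$ to $\sigma_np$, which converges uniformly too. Now apply $(*)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDV} Bonatti, C.; D\'iaz, L. J.; Viana, M., \emph{Dynamics beyond uniform hyperbolicity.} Encyclopaedia of Mathematical Sciences, Vol. 102. Springer, Berlin, 2005.
\bibitem{CW} Chandramoorthy, N.; Wang, Q., \emph{An ergodic averaging method to differentiate covariant Lyapunov vectors.} arXiv:2007.08297.
\bibitem{GPS} Grayson, M.; Pugh, C.; Shub, M., \emph{Stably ergodic diffeomorphisms.} Ann. of Math. (2) {\bf 140} (1994), 295--329.
\bibitem{HP} Hirsch, M. W.; Pugh, C. C., \emph{Stable manifolds and hyperbolic sets.} Global Analysis, Proc. Sympos. Pure Math., Vol. 14, Amer. Math. Soc., 1970, 133--163.
\bibitem{HPS} Hirsch, M. W.; Pugh, C. C.; Shub, M., \emph{Invariant manifolds.} Lecture Notes in Mathematics, Vol. 583. Springer, Berlin, 1977.
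\bibitem{LTW} Luzzatto, S.; T\"ureli, S.; War, K., \emph{Integrability of dominated decompositions on three-dimensional manifolds.} arXiv:1410.8072.
\bibitem{Ni} Ni, A., \emph{Fast differentiation of hyperbolic chaos.} arXiv:2009.00595.
\bibitem{PSW} Pugh, C.; Shub, M.; Wilkinson, A., \emph{Partial differentiability of invariant splittings.} J. Statist. Phys. {\bf 114} (2004), 891--921. Numbering follows arXiv:math/0210220.
\bibitem{Sa} Saghin, R., \emph{On invariant holonomies between centers.} arXiv:2307.01321.
\bibitem{SVV} Saghin, R.; Valenzuela-Henr\'iquez, P.; V\'asquez, C. H., \emph{Regularity of Lyapunov exponents for diffeomorphisms with dominated splitting.} arXiv:2002.08459.
\bibitem{SW} Shub, M.; Wilkinson, A., \emph{Pathological foliations and removable zero exponents.} Invent. Math. {\bf 139} (2000), 495--508.
\bibitem{St} Steenrod, N., \emph{The topology of fibre bundles.} Princeton University Press, 1951.
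\end{thebibliography}

\end{document}
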